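\documentclass[a4paper, 11pt, leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[textwidth=16cm,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\SBV}{SBV}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dc}{\mathrm{D}^{\mathrm{c}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\EE}{\mathscr{E}}

\title{Lifting maps of bounded variation by averaging over sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

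\begin{document}

\maketitle

\begin{abstract}
 Let $\pi\colon\EE\to\NN$ be the universal covering of a closed Riemannian
 manifold. Canevari and Orlandi proved that every $\NN$-valued map of bounded
 variation lifts to an $\EE$-valued map of bounded variation. We give a short,
 elementary proof of their theorem, based on a one-parameter family of sections
 of~$\pi$ that is Lipschitz on average. The resulting lifting is bounded, and
 no regularity of the domain is needed.
\end{abstract}

\section{Introduction}

Throughout this note, $\NN$ is a closed manifold (smooth, compact, connected
and with empty boundary) carrying a Riemannian metric, and
\[
 \pi\colon\EE\to\NN
\]
is its universal covering, with the metric that makes $\pi$ a local isometry.
If $\Omega\subseteq\R^d$ is open, a \emph{lifting} of $u\colon\Omega\to\NN$ is
a measurable map $v\colon\Omega\to\EE$ such that $\pi(v(x))=u(x)$ for almost
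every~$x$. We consider the following question.

\medskip
\textbf{Lifting problem in BV.}
If $u$ has bounded variation, can one find a lifting whose total variation is
controlled by that of~$u$?

\medskip
The analogous question in Sobolev spaces was studied by Bourgain, Brezis and
Mironescu~\cite{BBM} for the circle, and by Bethuel and Chiron~\cite{BC} and
Mironescu and Van Schaftingen~\cite{MVS} for general targets. There the answer
depends on the exponents. For example, the map $x/\abs{x}$ from the unit disk
to the circle is of class $W^{1,1}$, but none of its liftings is. Bethuel and
Chiron conjectured \cite[Remark~1]{BC} that a $W^{1,p}$-map, $p\geq 1$, always
has a lifting in~BV.

For BV-maps, the problem was first solved for the circle (Giaquinta, Modica and
Sou\v{c}ek \cite{GMS}, D\'avila and Ignat~\cite{DI}, Merlet~\cite{Merlet}),
for real projective spaces (Ignat and Lamy~\cite{IL}), and for targets with
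abelian fundamental group (Canevari and Orlandi~\cite{CO1}). The general case,
and with it the conjecture, is due to Canevari and Orlandi~\cite{CO2}. They
approximate $u$ by piecewise-affine maps and project these onto~$\NN$ by a
singular retraction. They then lift the projections away from a polyhedral set,
estimate the area of this set and the jump across it, and conclude by
compactness. Recently Conti, Crismale, Garroni and Malusa
\cite[Theorem~2.12]{CCGM} gave a simpler argument for SBV-maps with values in
the quotient of an orthogonal group by a finite subgroup. The purpose of this
note is to give a direct proof for all targets and all BV-maps.

\paragraph{Setting.}
As in~\cite{CO2}, we fix isometric embeddings $\NN\subseteq\R^m$ and
$\EE\subseteq\R^\ell$ with closed images \cite{Nash, Muller}. We translate
$\EE$ so that $0\in\EE$. (Some normalisation is implicit in any bound on the
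size of a lifting; derivatives are not affected.) The space $\BV(\Omega,\NN)$
consists of the elements of $\BV(\Omega,\R^m)$ with values in $\NN$ almost
everywhere, and $\SBV(\Omega,\NN)$ of those whose derivative has zero Cantor
part. The same notation applies to~$\EE$. We denote by $\dist_\NN$ the geodesic
distance on~$\NN$, by $B(z,t)\subseteq\NN$ its open balls, and by $\delta$ the
geodesic diameter of~$\NN$. As $\NN$ is a compact, connected submanifold, there
is a constant $\Lambda$ such that
\begin{equation}\label{Lambda}
 \dist_\NN(a,b)\leq\Lambda\abs{a-b} \qquad\text{for all } a,\, b\in\NN.
\end{equation}

\begin{theorem}\label{th:main}
 Let $\Omega\subseteq\R^d$, $d\geq 1$, be a bounded open set. Every
 $u\in\BV(\Omega,\NN)$ admits a lifting $v\in\BV(\Omega,\EE)$ such that
 \[
  \norm{v}_{L^\infty(\Omega)}\leq 2\delta, \qquad
  \abs{\D v}\!(\Omega)\leq d\,C_\NN\abs{\D u}\!(\Omega),
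 \]
 where $C_\NN$ is determined by the submanifold $\NN\subseteq\R^m$ alone.
 If $u\in\SBV(\Omega,\NN)$, then all the liftings of $u$ in $\BV(\Omega,\EE)$
 belong to $\SBV(\Omega,\EE)$.
\end{theorem}

Since $\norm{v}_{L^1(\Omega)}\leq 2\delta\,\mathscr{L}^d(\Omega)$, this contains
\cite[Theorem~1]{CO2}, with both of its estimates, and hence the conjecture of
Bethuel and Chiron.

The construction is as follows. Cover $\NN$ by finitely many small balls of
radius~$t$, choose a section of $\pi$ over each, and lift every point by means
of the first ball that contains it. This defines a discontinuous section
$\sigma_t\colon\NN\to\EE$. Two nearby points are assigned to different balls
only for a small set of radii, so $\sigma_t$ is Lipschitz on average over~$t$.
By Fatou's lemma, $v=\sigma_t\circ u$ has bounded variation for a suitable~$t$.
The only fact about BV used in this argument is the definition of the total
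variation. In particular, it needs no approximation, compactness theorem,
coarea formula or sets of finite perimeter.

Averaging over a family of sections is an idea of D\'avila and Ignat~\cite{DI}.
Its combination with difference quotients and Fatou's lemma, which we follow,
comes from Merlet~\cite{Merlet} and Ignat and Lamy \cite[Section~3]{IL}. In
those works the family is generated by the rotations of the target, and this
yields sharp constants. Our observation is that no symmetry is required: it is
enough to vary a radius. Partitions by successive balls of random radius are
themselves a known device in metric geometry; see Calinescu, Karloff and
Rabani~\cite{CKR} and Lee and Naor~\cite{LN}. For the assertion on SBV we give
a version of the usual chain-rule argument (compare \cite[Theorem~3]{CO1}
and~\cite{IL}).

Section~\ref{sect:prelim} recalls two standard facts, with proofs. The sections
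$\sigma_t$ are constructed in Section~\ref{sect:sections}, and
Theorem~\ref{th:main} is deduced in Section~\ref{sect:main}.

\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{remark}{section}

\section{Preliminaries}
\label{sect:prelim}

\subsection{Local sections of $\pi$}

Fix $r>0$ such that $4r$ is less than the injectivity radius of~$\NN$, and
points $z_1,\ldots,z_n\in\NN$ such that the balls $B(z_i,r)$ cover~$\NN$.

\begin{lemma}\label{lemma:local}
 For each $i$ there is a map $s_i\colon B(z_i,2r)\to\EE$ such that, for all
 $a,\, b\in B(z_i,2r)$,
 \[
  \pi(s_i(a))=a, \qquad \abs{s_i(a)-s_i(b)}\leq\dist_\NN(a,b), \qquad
  \abs{s_i(a)}\leq 2\delta.
 \]
\end{lemma}
\begin{proof}
 Lifting a shortest path from $\pi(0)$ to $z_i$, with initial point~$0$, we
 find $w_i\in\pi^{-1}(z_i)$ with $\abs{w_i}\leq\delta$. The ball $B(z_i,4r)$ is
 simply connected, so it carries a smooth section $s_i$ of $\pi$ with
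 $s_i(z_i)=w_i$, and $s_i$ preserves the length of curves. A shortest path
 between $a,\, b\in B(z_i,2r)$ has length less than $4r$, so it stays in
 $B(z_i,4r)$. This gives the first inequality. The second follows by taking
 $b=z_i$.
\end{proof}

\subsection{Difference quotients}

The total variation $\abs{\D f}\!(\Omega)$ of $f\in L^1(\Omega,\R^p)$ is the
supremum of $\sum_{k=1}^d\int_\Omega f\cdot\partial_k\varphi_k$ over all
$\varphi_1,\ldots,\varphi_d\in C^1_{\mathrm{c}}(\Omega,\R^p)$ with
$\sum_k\abs{\varphi_k}^2\leq 1$. The map $f$ belongs to BV if and only if this
supremum is finite. For $h>0$, let
$\Omega_h:=\{x\in\Omega\colon\dist(x,\partial\Omega)>h\}$ and
\[
 V_h(f):=\frac1h\sum_{k=1}^d\int_{\Omega_h}\abs{f(x+he_k)-f(x)}\dd x.
\]

\begin{lemma}\label{lemma:quotients}
 For all $f\in L^1(\Omega,\R^p)$ and $h>0$,
 \[
  \frac1d\,V_h(f)\leq\abs{\D f}\!(\Omega)\leq\liminf_{j\to\infty}V_{1/j}(f).
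 \]
\end{lemma}
\begin{proof}
 For $\psi\in C^1_{\mathrm{c}}(\Omega_h,\R^p)$, extended by zero, a change of
 variable gives
 \begin{equation}\label{parts}
  \int_\Omega f(x)\cdot\frac{\psi(x)-\psi(x-he_k)}{h}\dd x
  =\int_{\Omega_h}\frac{f(x)-f(x+he_k)}{h}\cdot\psi(x)\dd x.
 \end{equation}
 The left-hand side equals $\int_\Omega f\cdot\partial_k\varphi$, where
 $\varphi(x):=h^{-1}\int_0^h\psi(x-\tau e_k)\dd\tau$ has compact support
 in~$\Omega$. Hence it is at most $\abs{\D f}\!(\Omega)$ if $\abs{\psi}\leq 1$.
 Taking the supremum over such $\psi$ and summing over~$k$ proves the first
 inequality. For the second, let $\varphi_1,\ldots,\varphi_d$ be as in the
 definition of $\abs{\D f}\!(\Omega)$. Apply \eqref{parts} with
 $\psi=\varphi_k$ and $h=1/j$ for large~$j$, and sum over~$k$. The right-hand
 side is at most $V_{1/j}(f)$, while the left-hand side tends to
 $\sum_k\int_\Omega f\cdot\partial_k\varphi_k$.
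\end{proof}

\section{Sections that are Lipschitz on average}
\label{sect:sections}

For $t\in(r,2r)$ and $z\in\NN$, define
\[
 i_t(z):=\min\{i\colon z\in B(z_i,t)\}, \qquad \sigma_t(z):=s_{i_t(z)}(z).
\]
The index exists because $t>r$, and $z$ lies in the domain of $s_{i_t(z)}$
because $t<2r$. The map $(t,z)\mapsto\sigma_t(z)$ is Borel, since $i_t(z)$ is
determined by the finitely many open conditions $\dist_\NN(z,z_i)<t$. By
Lemma~\ref{lemma:local},
\begin{equation}\label{section}
 \pi(\sigma_t(z))=z, \qquad \abs{\sigma_t(z)}\leq 2\delta.
\end{equation}

\begin{prop}\label{prop:average}
 Let $K:=1+4\delta n/r$. For all $a,\, b\in\NN$,
 \[
  \frac1r\int_r^{2r}\abs{\sigma_t(a)-\sigma_t(b)}\dd t\leq K\dist_\NN(a,b).
 \]
\end{prop}
\begin{proof}
 If $i_t(a)=i_t(b)$, the integrand is at most $\dist_\NN(a,b)$, by
 Lemma~\ref{lemma:local}. If $i_t(a)\neq i_t(b)$, then some ball $B(z_i,t)$
 contains exactly one of the points $a$, $b$, so $t$ lies between
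 $\dist_\NN(a,z_i)$ and $\dist_\NN(b,z_i)$. By the triangle inequality, this
 confines $t$ to the union of $n$ intervals, each of length at most
 $\dist_\NN(a,b)$. On these intervals the integrand is at most $4\delta$,
 by~\eqref{section}. Adding the two contributions gives the estimate.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sect:main}

\begin{step}[Existence of a lifting]
 Choose a Borel representative $u\colon\Omega\to\NN$ and set
 $v_t:=\sigma_t\circ u$. By~\eqref{section}, each $v_t$ is a lifting of $u$
 with $\abs{v_t}\leq 2\delta$. We apply Proposition~\ref{prop:average} and
 \eqref{Lambda} to $a=u(x+he_k)$ and $b=u(x)$, integrate over $x\in\Omega_h$
 and sum over~$k$. Tonelli's theorem and Lemma~\ref{lemma:quotients} give
 \[
  \frac1r\int_r^{2r}V_h(v_t)\dd t\leq K\Lambda\,V_h(u)
  \leq dK\Lambda\abs{\D u}\!(\Omega) \qquad\text{for all } h>0.
 \]
 By Fatou's lemma, the mean value of $t\mapsto\liminf_{j}V_{1/j}(v_t)$ on
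 $(r,2r)$ satisfies the same bound. Choose $t$ at which this function does not
 exceed its mean value. By Lemma~\ref{lemma:quotients} again,
 \[
  \abs{\D v_t}\!(\Omega)\leq\liminf_{j\to\infty}V_{1/j}(v_t)
  \leq dK\Lambda\abs{\D u}\!(\Omega).
 \]
 Thus $v:=v_t$ is the required lifting, with $C_\NN:=K\Lambda$.
\end{step}

\begin{step}[The Cantor part]
 We use the standard chain rule, in the following form
 \cite[Section~3.9 and Theorem~3.96]{AFP}. A map $f\in\BV(\Omega,\R^p)$ has an
 approximate limit $\tilde f(x)$ at $\abs{\Dc f}$-almost every~$x$, where
 $\Dc f$ is the Cantor part of $\D f$. If $F\in C^1(\R^p,\R^q)$ is Lipschitz,
 then $F\circ f\in\BV(\Omega,\R^q)$ and
 \begin{equation}\label{chain}
  \Dc(F\circ f)=\nabla F(\tilde f)\,\Dc f.
 \end{equation}

 Let $u\in\SBV(\Omega,\NN)$, let $v\in\BV(\Omega,\EE)$ be any lifting of~$u$,
 and put $f:=(u,v)$, so that $\Dc f=(0,\Dc v)$. Fix $w_0\in\EE$. Near
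 $\pi(w_0)$, the local inverse of $\pi$ through $w_0$ is the restriction to
 $\NN$ of a map $g\in C^\infty_{\mathrm{c}}(\R^m,\R^\ell)$. Hence there is an
 open ball $A\subseteq\R^\ell$, centred at~$w_0$, such that $g(\pi(w))=w$ for
 all $w\in\EE\cap A$. Take $\eta\in C^\infty_{\mathrm{c}}(A)$ equal to $1$ on a
 smaller concentric open ball~$A'$, and define
 \[
  F(z,w):=\eta(w)\,\bigl(w-g(z)\bigr) \qquad\text{for } (z,w)\in\R^m\times\R^\ell.
 \]
 This map is smooth and Lipschitz, and $F(u,v)=0$ almost everywhere. Moreover,
 $\nabla_wF$ is the identity on $\R^m\times A'$. Therefore \eqref{chain} shows
 that $\Dc v$ vanishes on the Borel set where $\tilde f=(\tilde u,\tilde v)$
 exists and $\tilde v\in A'$. Now $\tilde v$ takes values in~$\EE$, because
 $\EE$ is closed, and countably many of the balls $A'$ cover~$\EE$. Hence
 $\Dc v=0$, that is, $v\in\SBV(\Omega,\EE)$. \qed
\end{step}

\begin{remark}
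 We have not used that $\EE$ is simply connected. The theorem holds, with the
 same proof and the same constants, for every connected Riemannian covering
 of~$\NN$.
\end{remark}

\end{document}
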